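\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\newcommand{\Mthick}{M_{\rm thick}}
\newcommand{\Mthin}{M_{\rm thin}}
\newcommand{\En}{\mathcal{E}}

\begin{document}

\title[Thick-thin comparison for small eigenvalues]
{A short proof of the thick-thin comparison for small eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hamenst\"adt's lower bound for the eigenvalues of a finite volume $n$-manifold $M$ of curvature in $[-b^2,-1]$ by the Neumann eigenvalues of its thick part. The proof treats tubes and cusps together and uses no information about their boundaries. It yields $\lambda_k(M)\geq\min\{\lambda_k(\Mthick)/3,(n-1)^2/12\}$, with $n-1$ in place of the original $n-2$. We also reprove her upper bound for hyperbolic $3$-manifolds, without a smallness assumption on the eigenvalues.
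\end{abstract}

\maketitle

\section{Introduction}

On a closed hyperbolic surface, pinching a separating geodesic makes the first positive eigenvalue of the Laplacian tend to zero while the area stays fixed. Nothing similar happens for a complete finite volume manifold $M$ of dimension $n\geq 3$ and sectional curvature $\kappa\in[-b^2,-1]$. By work of Schoen \cite{S82}, Dodziuk and Randol \cite{DR86} and Dodziuk \cite{D87}, the product $\lambda_1(M)\vol(M)^2$ has a positive lower bound depending only on $n$ and $b$.

The difference can be read off from the \emph{thick-thin decomposition}
\[\Mthick=\{\inj\geq\epsilon\},\qquad \Mthin=\{\inj<\epsilon\},\]
where $\inj$ is the injectivity radius and $\epsilon$ is a Margulis constant. The components of $\Mthin$ are Margulis tubes and cusps, and for $n\geq3$ they do not separate $M$. Buser, Colbois and Dodziuk \cite{BCD93} used this decomposition to bound the number of small eigenvalues by a multiple of the volume. Hamenst\"adt \cite{H19} then compared the individual small eigenvalues of $M$ with those of $\Mthick$.

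To state her result, define for a nonempty open set $\Omega\subset M$ and $k\geq0$
\begin{equation}\label{minmax}
\lambda_k(\Omega)=\inf_E\ \max_{0\neq f\in E}\
\frac{\int_\Omega\Vert\nabla f\Vert^2}{\int_\Omega f^2},
\end{equation}
where $E$ runs through the $(k+1)$-dimensional subspaces of the Sobolev space $H^1(\Omega)$. For a closed domain such as $\Mthick$ we apply this to the interior and obtain the Neumann eigenvalues. The number $\lambda_k(M)$ is the $k$-th eigenvalue of $M$, counted from $\lambda_0=0$, if it lies below the essential spectrum, and it is the bottom of the essential spectrum otherwise. We give a short proof of the following form of the main theorem of \cite{H19}.

\begin{thm}\label{thm1}
For $n\geq2$ and $b\geq1$ there is $\epsilon_0=\epsilon_0(n,b)>0$ with the following property. If $M$ is a complete finite volume $n$-manifold of curvature $\kappa\in[-b^2,-1]$ and $0<\epsilon\leq\epsilon_0$, then
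\[\lambda_k(M)\geq\min\Big\{\frac13\lambda_k(\Mthick),\frac{(n-1)^2}{12}\Big\}
\quad\text{for all }k\geq0.\]
The same holds with any domain containing $\Mthick$ in place of $\Mthick$.
\end{thm}

In \cite[Theorem 1]{H19} the manifold is oriented, $n\geq3$, and the second constant is $(n-2)^2/12$. The thick part is enlarged there, by absorbing tubes of small radius and smoothing the boundary. The last sentence of Theorem \ref{thm1} covers such modifications.

The original proof begins with the smoothing theorem of \cite{BCD93} and an integral estimate for the Jacobian of the normal exponential map. From these it derives a conditional Poincar\'e inequality, separately for tubes and for cusps, and it then distinguishes cases according to the mass of a function on a family of hypersurfaces. Han \cite{Han20} follows the same scheme in infinite volume.

We need none of these steps. The fundamental group of a tube, like that of a cusp, fixes a point at infinity. The unit vector field pointing away from this point therefore descends to the tube, where it has divergence at least $n-1$ and no singularity along the core. One integration by parts against a cutoff function gives
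\[\int_Mf^2\leq2\int_{\Mthick}f^2+\frac4{(n-1)^2}\int_M\Vert\nabla f\Vert^2,\]
and the theorem follows from \eqref{minmax}.

The ingredients have a long history. On the universal covering, the divergence argument is the standard proof of the inequalities of McKean \cite{McK70} and Yau \cite{Y75}; see \cite{BMP23} for a recent use of the same vector field. Dirichlet estimates on thin parts go back to \cite{DR86}. Closest to our argument is that of Ballmann and Polymerakis \cite{BP21}, who also cut off by the distance to the thick part. They control the thin part by a theorem on amenable coverings, and they obtain a variant of Theorem \ref{thm1} for Dirichlet eigenvalues, with an additive error. Their recent preprint \cite{BP26} continues the study of small eigenvalues in finite volume. We have seen only parts of it, and we claim no priority for Lemma \ref{isoperimetric} below.

The second result of \cite{H19} is a reverse inequality for hyperbolic $3$-manifolds. It also has a short proof, which gives somewhat more.

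\begin{thm}\label{thm2}
For $0<\epsilon\leq\epsilon_0(3,1)$ there is $c=c(\epsilon)>0$ such that every finite volume oriented hyperbolic $3$-manifold $M$ satisfies
\[\lambda_k(M)\leq c\log\Big(3+\min\Big\{\vol(\Mthin),
\frac1{\lambda_k(\Mthick)}\Big\}\Big)\lambda_k(\Mthick)\]
for all $k\geq1$.
\end{thm}

In \cite[Theorem 2]{H19} the logarithmic factor is $\log(3+\vol(\Mthin))$, and $\lambda_k(\Mthick)<1/96$ is assumed.

Section \ref{below} contains the proof of Theorem \ref{thm1}, and Section \ref{above} that of Theorem \ref{thm2}.

\section{Bounding eigenvalues from below}\label{below}

Let $M=\Gamma\backslash\tilde M$ be as in Theorem \ref{thm1}, with universal covering $\tilde M$ and torsion free deck group $\Gamma$. Besides the usual comparison theorems for distance functions and volumes of balls, we use only the following standard consequence of the Margulis lemma \cite[\S10]{BGS85}. There is $\mu=\mu(n,b)\in(0,1)$ such that for
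\[U=\{x\in M\mid\inj(x)<\mu\},\]
the stabilizer in $\Gamma$ of each component of the preimage of $U$ in $\tilde M$ fixes a point of the ideal boundary $\partial\tilde M$. For a cusp this is the parabolic fixed point. For a tube the stabilizer is generated by a hyperbolic isometry, and either endpoint of its axis will do.

\begin{lemma}\label{isoperimetric}
Every Lipschitz function $h\geq0$ with compact support in $U$ satisfies
\[(n-1)\int h\leq\int\Vert\nabla h\Vert.\]
\end{lemma}

\begin{proof}
For $\xi\in\partial\tilde M$ let $X$ be the continuous unit vector field on $\tilde M$ which points away from $\xi$. Choose points $p_j\in\tilde M$ converging to $\xi$ and put $r_j=d(p_j,\cdot)$. Then $\nabla r_j\to X$ pointwise, and $\kappa\leq-1$ gives $\operatorname{div}\nabla r_j\geq(n-1)\coth r_j\geq n-1$ away from $p_j$. Integrating by parts and using dominated convergence, we get
\begin{equation}\label{divergence}
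(n-1)\int h\leq-\int\langle X,\nabla h\rangle
\end{equation}
for all compactly supported Lipschitz functions $h\geq0$ on $\tilde M$.

Each component of $U$ has the form $G\backslash\tilde T$, where $\tilde T\subset\tilde M$ is open and $G<\Gamma$ fixes some $\xi\in\partial\tilde M$. The corresponding field $X$ is $G$-invariant and descends to the component. This defines a unit vector field $X$ on $U$. Inequality \eqref{divergence} holds for functions supported in small balls of $U$, since these lift isometrically. It is linear in $h$, so by a partition of unity it holds for every $h$ as in the lemma. Finally, $-\langle X,\nabla h\rangle\leq\Vert\nabla h\Vert$.
\end{proof}

The Margulis constant is chosen so as to leave room for a cutoff function. We use a classical packing argument (compare \cite{CGT82}).

\begin{lemma}\label{packing}
There is $\epsilon_0=\epsilon_0(n,b)\in(0,\mu)$ such that $\inj(x)\leq\epsilon_0$ implies $d(x,M-U)>3$.
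\end{lemma}

\begin{proof}
Let $V$ be the volume of a ball of radius $5$ in the simply connected $n$-space of curvature $-b^2$, and let $V_0$ be the volume of a ball of radius $\mu$ in $\mathbb R^n$. Fix an integer $q>V/V_0$ and put $\epsilon_0=1/(2q)<\mu$.

Suppose that $\inj(x)\leq\epsilon_0$, $\inj(y)\geq\mu$ and $d(x,y)\leq3$. Choose lifts with $d(\tilde x,\tilde y)\leq3$ and an element $1\neq\gamma\in\Gamma$ with $d(\tilde x,\gamma\tilde x)\leq1/q$. As $\gamma$ has infinite order and $\inj(y)\geq\mu$, the open balls of radius $\mu$ about the points $\gamma^j\tilde y$, $0\leq j<q$, are disjoint. They lie in the ball of radius $5$ about $\tilde x$. Volume comparison gives $qV_0\leq V$, a contradiction.
\end{proof}

For $\epsilon\leq\epsilon_0$ the interior of $\Mthick$ contains $\{\inj>\epsilon_0\}$. Theorem \ref{thm1} is therefore a consequence of the following statement.

\begin{proposition}\label{lowerbound}
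Let $\Omega\subset M$ be an open set containing $\{\inj>\epsilon_0\}$. Then for all $k\geq0$,
\[\lambda_k(M)\geq\min\Big\{\frac13\lambda_k(\Omega),\frac{(n-1)^2}{12}\Big\}.\]
\end{proposition}

\begin{proof}
Put $a=(n-1)/2$ and $r=d(\cdot,M-U)$. Let $\phi$ equal $0$ where $r\leq1$, $(r-1)/2$ where $1\leq r\leq3$, and $1$ where $r\geq3$. Then $\Vert\nabla\phi\Vert\leq1/2\leq a$. By Lemma \ref{packing}, we have $\phi=1$ and $\nabla\phi=0$ on $M-\Omega$.

For $f\in C_c^\infty(M)$, Lemma \ref{isoperimetric} applied to $h=\phi f^2$ gives
\begin{align*}
2a\int_M\phi f^2
&\leq\int_M\Vert\nabla\phi\Vert f^2+2\int_M\phi\,|f|\,\Vert\nabla f\Vert\\
&\leq a\int_\Omega f^2+a\int_M\phi f^2+\frac1a\int_M\Vert\nabla f\Vert^2.
\end{align*}
Subtract $a\int_M\phi f^2$ and divide by $a$. As $\int_Mf^2\leq\int_\Omega f^2+\int_M\phi f^2$, we obtain
\begin{equation}\label{key}
\int_Mf^2\leq2\int_\Omega f^2+\frac1{a^2}\int_M\Vert\nabla f\Vert^2.
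\end{equation}

We may assume that $\lambda_k(M)<a^2/3=(n-1)^2/12$. Let $\lambda_k(M)<\Lambda<a^2/3$. Since $M$ is complete, $C_c^\infty(M)$ is dense in $H^1(M)$, so it contains a subspace $E$ of dimension $k+1$ on which $\int_M\Vert\nabla f\Vert^2\leq\Lambda\int_Mf^2$. By \eqref{key}, each $f\in E$ satisfies $\int_Mf^2\leq3\int_\Omega f^2$. Hence restriction to $\Omega$ is injective on $E$, and
\[\int_\Omega\Vert\nabla f\Vert^2\leq3\Lambda\int_\Omega f^2\quad\text{for }f\in E.\]
Thus $\lambda_k(\Omega)\leq3\Lambda$ by \eqref{minmax}. Now let $\Lambda$ decrease to $\lambda_k(M)$.
\end{proof}

\begin{remark}
Given $\delta>0$, one may use a cutoff of slope $\delta a$ and decrease $\epsilon_0$ accordingly, since Lemma \ref{packing} works for any distance in place of $3$. The factor $2$ in \eqref{key} becomes $1+\delta$, and the same argument gives
\[\lambda_k(\Mthick)\leq\frac{(1+\delta)\lambda_k(M)}{1-4\lambda_k(M)/(n-1)^2}\]
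in the whole range $\lambda_k(M)<(n-1)^2/4$.
\end{remark}

\section{Bounding eigenvalues from above}\label{above}

Now let $M$ be a finite volume oriented hyperbolic $3$-manifold, and fix $\epsilon\leq\epsilon_0(3,1)$. We write $\En_A(f)=\int_A\Vert\nabla f\Vert^2$. The symbol $\lesssim$ denotes an inequality up to a factor depending only on $\epsilon$.

As in \cite[Section 3]{H19}, we extend functions radially into the thin part, cut them off at logarithmic depth, and control the cutoff by the first eigenvalue of a flat torus. The extension in \cite{H19} starts from the restriction of an eigenfunction to a torus, and most of the work there goes into choosing this torus and estimating the restriction. We stretch an entire shell over the thin part instead. The extension is then linear in the function, and no restriction has to be estimated.

We recall the shape of the thin part (see \cite[Chapter D]{BeP92}). A component of $U$ is a round tube about a closed geodesic, or the quotient of a horoball by a lattice of translations. On it, the injectivity radius is constant on the concentric flat tori and increases outwards. So it contains at most one component $T$ of $\Mthin$, and by Lemma \ref{packing} it then also contains the \emph{shell}
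\[N=\{x\in M-T\mid d(x,T)\leq1\}.\]
In particular, the shells are pairwise disjoint subsets of $\Mthick$, which is a compact connected manifold with smooth boundary.

Let $R$ be the radius of $T$, with $R=\infty$ for a cusp. Let $t$ be the signed distance from $\partial T$, so that $N=\partial T\times[-1,0]$. The metric on $N\cup T$ is $dt^2+g_t$, where $g_t=e^{-2t}g_0$ for a cusp, and
\[g_t=\sinh^2\!\rho\,d\theta^2+\cosh^2\!\rho\,ds^2,\qquad\rho=R-t,\]
for a tube. Here $\theta\in\mathbb R/2\pi\mathbb Z$ is the angle about the core, $s$ is arc length along it, and $(\theta,s)$ is taken modulo a translation. By an \emph{extension} of $f\in C^\infty(N)$ we mean a bounded Lipschitz function on $\overline T$ which agrees with $f$ on $\partial T$.

\begin{lemma}\label{deep}
Let $D$ be a real number with $1\leq D\leq R-1$. Every $f\in C^\infty(N)$ has an extension $F$, depending linearly on $f$, such that
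\[\En_T(F)\lesssim D\Big(\En_N(f)+e^{-2D}
\min\Big\{\int_Nf^2,\ (1+\vol(T)^2)\,\En_N(f)\Big\}\Big).\]
\end{lemma}

\begin{proof}
For $\rho\geq1$ both $\sinh\rho$ and $\cosh\rho$ are uniformly comparable to $e^\rho$. We may therefore compute with the metric $dt^2+e^{-2t}g_0$ on $\{0\leq t\leq D\}$ and with the product metric $dt^2+g_0$ on $N$. Let $m$ be the mean of $f$ for the product metric, let $\chi(t)=\min\{1,D-t\}$, and put
\[F(x,t)=m+\chi(t)\big(f(x,-t/D)-m\big)\quad\text{for }0\leq t\leq D.\]
Put $F=m$ on the rest of $T$. As $\chi'=0$ for $t<D-1$, the substitution $t\mapsto-t/D$ yields
\begin{align*}
\En_T(F)&\lesssim\int_0^D\!\!\int_{\partial T}
\big(\Vert d_xF\Vert_{g_0}^2+e^{-2t}(\partial_tF)^2\big)\,dx\,dt\\
&\lesssim D\Big(\En_N(f)+e^{-2D}\int_N(f-m)^2\Big).
\end{align*}

The last integral is at most $\int_Nf^2$. It is also at most $\En_N(f)/\nu$, where $\nu=\min\{\pi^2,\lambda_1(\partial T)\}$ is the first positive Neumann eigenvalue of the product. A flat torus of area $A$ and systole $\sigma$ has first eigenvalue $4\pi^2\sigma^2/A^2$, because the dual of its lattice is a rotated copy scaled by $1/A$. For $\partial T$ we have $\sigma\geq2\epsilon$: a closed geodesic on $\partial T$ is either essential in $M$ or a multiple of a meridian, of length at least $2\pi\sinh 2$. Moreover, $A\lesssim\vol\{0\leq t\leq1\}\leq\vol(T)$. Hence $1/\nu\lesssim1+\vol(T)^2$.
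\end{proof}

If the tube is too shallow for this construction, we continue up to the core and subtract the mean over meridians instead.

\begin{lemma}\label{shallow}
If $T$ is a tube, then every $f\in C^\infty(N)$ has an extension $F$, depending linearly on $f$, such that
\[\En_T(F)\leq12\max\{1,R\}\,\En_N(f).\]
\end{lemma}

\begin{proof}
Put $w=\min\{1,R\}$, and for $0\leq\rho\leq R$ let
\[\hat\rho=R+w(1-\rho/R),\qquad u(\rho,\theta,s)=f(\hat\rho,\theta,s).\]
Let $\bar u$ be the mean of $u$ with respect to $\theta$, let $\chi(\rho)=\min\{1,\rho/w\}$, and define $F=\bar u+\chi\cdot(u-\bar u)$. This function agrees with $f$ on $\partial T$, is continuous at the core, and has bounded gradient since $\chi/\sinh\rho$ is bounded. With subscripts denoting partial derivatives,
\begin{equation}\label{energy}
\En_T(F)=\int\big(\sinh\rho\cosh\rho\,F_\rho^2+\coth\rho\,F_\theta^2
+\tanh\rho\,F_s^2\big)\,d\rho\,d\theta\,ds,
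\end{equation}
and the same formula computes $\En_N(f)$.

Write $\oint$ for integration in $\theta$. Constants are orthogonal to functions of mean zero, and $\oint(u-\bar u)^2\leq\oint u_\theta^2$ by Wirtinger's inequality. Hence
\[\oint F_\rho^2\leq2\oint u_\rho^2+2(\chi')^2\oint u_\theta^2,\qquad
\oint F_\theta^2=\chi^2\oint u_\theta^2,\qquad
\oint F_s^2\leq\oint u_s^2.\]
Insert this into \eqref{energy}. The resulting coefficient of $u_\theta^2$ is
\[\chi^2\coth\rho+(\chi')^2\sinh2\rho\leq\frac2w+\frac4w\leq12\coth\hat\rho.\]
The first inequality uses $\coth\rho\leq1+1/\rho$ and $\sinh2w\leq4w$. The second is clear if $w=1$, and otherwise it follows from $\coth\hat\rho\geq1/\hat\rho\geq1/(2w)$. The other two weights in \eqref{energy} are increasing, and we have $\rho\leq\hat\rho$ and $|d\hat\rho/d\rho|=w/R\leq1$. Changing the variable from $\rho$ to $\hat\rho$ now gives $\En_T(F)\leq12(R/w)\En_N(f)$.
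\end{proof}

The next proposition contains Theorem \ref{thm2}.

\begin{proposition}\label{upperbound}
Let $k\geq1$ and $\lambda=\lambda_k(\Mthick)$. If every component of $\Mthin$ has volume at most $v\geq0$, then
\[\lambda_k(M)\lesssim\lambda\log\big(3+\min\{v,1/\lambda\}\big).\]
\end{proposition}

\begin{proof}
Put $D=\log(3+\min\{v,1/\lambda\})>1$, and let $E$ be the span of the first $k+1$ Neumann eigenfunctions of $\Mthick$. These are smooth up to the boundary. Extend $f\in E$ over each component of $\Mthin$, by Lemma \ref{deep} if $R\geq D+1$ and by Lemma \ref{shallow} otherwise. The result $F$ is bounded and Lipschitz, so it lies in $H^1(M)$, and the map $f\mapsto F$ is linear and injective.

The shells are disjoint, and $\En_{\Mthick}(f)\leq\lambda\int_{\Mthick}f^2$. Summing over the components, we find
\[\En_M(F)\lesssim D\lambda\big(1+e^{-2D}\min\{1/\lambda,1+v^2\}\big)
\int_{\Mthick}f^2\leq2D\lambda\int_MF^2.\]
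The proposition follows from \eqref{minmax}.
\end{proof}

\begin{remark}
If some tubes are counted as part of $\Mthick$, as in \cite{H19}, the same proof applies. One extends only over the remaining components.
\end{remark}

\end{document}
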